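\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools,tikz-cd}
\usepackage[centering,vscale=0.72,hscale=0.7]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{recollection}[thm]{Recollection}
\newtheorem{warning}[thm]{Warning}
\newtheorem{construction}[thm]{Construction}

\newcommand{\LL}{\mathscr L}
\newcommand{\A}{\mathsf A}
\newcommand{\Aff}{\mathcal A\mathsf{ff}}
\newcommand{\aff}{\mathsf{aff}}
\newcommand{\hataff}{\widehat{\mathsf{aff}}}
\newcommand{\Cr}{\mathsf C_r}
\newcommand{\BCr}{\mathsf{BC}_r}
\newcommand{\BGa}{\mathsf B\mathbb G_a}
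\newcommand{\Ir}{\mathsf I^{(r)}}
\newcommand{\Is}{\mathsf I^{(s)}}
\newcommand{\IDM}{\mathsf I^{\mathsf{DM}}}
\newcommand{\Itame}{\mathsf I^{\mathsf{DM}}_{\mathsf{tame}}}
\newcommand{\Tm}{\mathsf T[-1]}
\newcommand{\Nk}{\mathbb N_k}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\trunc}{\mathrm t_0}
\newcommand{\bfMap}{\mathbf{Map}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lift}{Lift}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[HKR via cyclic covers of the circle]{The HKR isomorphism for derived Deligne--Mumford stacks via cyclic covers of the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Hochschild--Kostant--Rosenberg (HKR) theorem of Fu, Porta, Scherotzke and Sibilla, which describes the loop space of a strongly tame derived Deligne--Mumford (DM) stack, over any commutative ring, in terms of its orbifold inertia. We observe that the comparison map for loops of order dividing $r$ is obtained from the one for the untwisted sector by taking homotopy fixed points under the deck group of the $r$-fold cover of the circle. The proof uses no cotangent complexes of mapping stacks, no representability theorem and no structure theorem for the affinization of the circle. It also needs no finite presentation hypothesis.
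\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Hochschild--Kostant--Rosenberg theorem compares functions on a loop space with differential forms. For a DM stack the comparison has to account for the stabilizers, which contribute \emph{twisted sectors} to the loop space. Fu, Porta, Scherotzke and Sibilla \cite{FPSS} proved such a theorem for derived DM stacks in any characteristic, under a tameness hypothesis.

Their proof shows that a comparison map is formally \'etale and is an isomorphism on truncations. To do so they develop base change for left adjoints of pullback functors, compute cotangent complexes of mapping stacks, and invoke Lurie's representability theorem, a structure theorem for the affinization of the circle, and a Fourier--Mukai equivalence. Here we give a proof that uses none of these. It is simpler in three respects:
\begin{enumerate}\itemsep=0.1cm
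\item the twisted sectors are deduced from the untwisted one by a formal argument;
\item the algebraicity of the orbifold inertia is a by-product of that argument, and does not have to be proved beforehand;
\item what we need about the affinization of the circle follows from one fiber sequence and the K\"unneth formula.
\end{enumerate}

\subsection{Historical context}
The original theorem \cite{HKR} concerns smooth affine varieties. For a derived scheme $X$ in characteristic zero, Ben-Zvi and Nadler \cite{BZN} expressed it as an equivalence between
\[ \LL X\coloneqq\bfMap(S^1,X)\simeq X\times_{X\times X}X \qquad\text{and}\qquad \Tm X\coloneqq\Spec_X\Sym(\mathbb L_X[1]). \]
The relation between loop rotation and the de Rham differential is treated there and by To\"en and Vezzosi \cite{TV}. Arinkin, C\u{a}ld\u{a}raru and Hablicsek \cite{ACH} handled quotients of smooth varieties by finite groups, for which $\LL X$ is the shifted tangent bundle of the inertia stack. For singular or derived $X$ the inertia stack must be given a suitable derived structure. This structure was found in \cite{FPSS}, building on \cite{AGV}.

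\subsection{Orbifold inertia}
Fix a commutative ring $k$. Let $\Nk$ be the set of positive integers that are invertible in $k$, directed by divisibility, and let $\Cr=\Z/r$.

\begin{defin}[cf.\ \cite{FPSS}]\label{def:main}
Let $X$ be a derived DM stack over $k$. Its \emph{tame orbifold inertia} is
\[ \Itame X\coloneqq\colim_{r\in\Nk}\Ir X,\qquad \Ir X\coloneqq\bfMap(\BCr,X), \]
with transition maps induced by the quotients $\mathsf C_s\to\Cr$ for $r\mid s$. If $k$ is a $\Q$-algebra, it is written $\IDM X$. We call $X$ \emph{strongly tame} if every automorphism of every geometric point of $X$ has finite order belonging to $\Nk$.
\end{defin}

\begin{rem}
For finite stabilizers this is the condition of \cite{FPSS}, namely that their orders lie in $\Nk$. Over a $\Q$-algebra it is automatic when the diagonal is quasi-compact. That automorphisms have finite order is also used in \cite{FPSS}, and it is necessary: for $X=\mathsf B\Z$ over $\Q$ one has $\Tm\IDM X\simeq X$, whereas $\LL X\simeq\Z\times X$.
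\end{rem}

\subsection{Geometric HKR theorem}
Let $\aff\colon S^1\to\A\coloneqq\Aff(S^1)$ be the affinization of the circle (see \S\ref{sec:aff}), let $\varpi_r\colon S^1=\mathsf B\Z\to\BCr$ be induced by reduction modulo $r$, and put
\[ \aff_r\coloneqq(\aff,\varpi_r)\colon S^1\longrightarrow\A\times\BCr. \]
The following is \cite[Theorem 1.5]{FPSS}, where $X$ is also assumed locally almost of finite presentation.

\begin{thm}[Theorems \ref{thm:all} and \ref{thm:zero}]\label{thm:main}
Let $X$ be a strongly tame derived DM stack over a commutative ring $k$. Precomposition with the maps $\aff_r$ gives an equivalence of derived DM stacks over $X$
\[ \hataff^*\colon\bfMap(\A,\Itame X)\xrightarrow{\ \sim\ }\LL X. \]
When $k$ is a $\Q$-algebra, the formality of the circle turns it into an equivalence $\Tm\IDM X\simeq\LL X$ over $X$. Both equivalences are natural in $X$.
\end{thm}

We first show that $\bfMap(\A,X)$ is the untwisted sector of $\LL X$, a statement that can be checked on affine charts (Proposition \ref{prop:untwisted}). Then, writing $[r]$ for the $r$-th power map of $S^1$ or of $\A$, we consider the square
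\begin{equation}\label{eq:square}
\begin{tikzcd}[column sep=huge]
\bfMap(\A\times\BCr,X)\arrow{r}{\aff_r^*}\arrow{d} & \LL X\arrow{d}{{[r]^*}}\\
\bfMap(\A,X)\arrow{r}{{\aff^*\circ[r]^*}} & \LL X.
\end{tikzcd}
\end{equation}
Its top row is obtained from its bottom row by taking homotopy $\Cr$-fixed points. Since $[r]$ is invertible on $\A$, the bottom row is a monomorphism onto the untwisted sector. Hence the top row is a monomorphism onto the loops whose $r$-th power is untwisted (Theorem \ref{thm:twisted}). Every loop has this property for some $r$, and the theorem follows.

In characteristic zero we also recover the multiplicative HKR isomorphism for Hochschild homology and its compatibility with the circle action (Corollary \ref{cor:HH}).

\subsection{Related works}
The statement of Theorem \ref{thm:main} and the maps $\aff_r$ are due to \cite{FPSS}. None of the results of that paper is used in our proofs. We know of no other proof in this generality; the later papers \cite{Kinjo,KS} take results of \cite{FPSS} as input. We do not revisit the parts of \cite{FPSS} on Artin stacks or on examples.

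Several of our ingredients have antecedents. The identification of a free loop space with its own $\Cr$-fixed points is classical, and underlies the cyclotomic trace of B\"okstedt, Hsiang and Madsen \cite{BHM}. Our contribution is to apply it to $\aff_r$. The reduction of the untwisted sector to affine charts follows \cite[\S4]{BZN} and \cite[\S3.3]{FPSS}, except that we use divisibility of the loop group of $\A$ where \cite{FPSS} use connectedness (see Warning \ref{warn}). For schemes over a general base, see also \cite{BK}. Proposition \ref{prop:A} is a weak form of the description of $\A$ by Moulinos, Robalo and To\"en \cite{MRT,Toen20}, and we prove it directly. Finally, the idea of splitting a loop into a semisimple and a unipotent part is developed for quotient stacks in characteristic zero in \cite{Chen,BZCHN}.

\subsection*{AI disclosure}
This paper was written by an AI system.

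\subsection*{Conventions}
A \emph{stack} is an \'etale hypersheaf of spaces on derived affine $k$-schemes, and \emph{affine} means derived affine unless we say \emph{classical}. We write $\trunc$ for classical truncation and $\bfMap$ for mapping stacks. Spaces are regarded as constant stacks, and tensor products are derived. Derived DM stacks are $1$-stacks: their values on classical schemes are groupoids. No separation hypothesis is made.

\section{Preliminaries on derived stacks}

\subsection{Formal properties}

\begin{lem}\label{lem:formal}
\leavevmode
\begin{enumerate}\itemsep=0.1cm
\item If $G$ is a group and $M\to N$ is a $G$-equivariant monomorphism of stacks, then $M^{hG}\simeq N^{hG}\times_NM$.
\item A limit of affine morphisms is affine.
\item A retract of an open immersion is an open immersion.
\item If $(Y_i)$ is a directed system of stacks and monomorphisms, then $(\colim_iY_i)(S)=\bigcup_iY_i(S)$ for every affine $S$.
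\end{enumerate}
\end{lem}

\begin{proof}
(1) After evaluating on an affine scheme, $M$ is a union of components of a space $N$, and $N^{hG}$ is the space of sections of $N_{hG}\to\mathsf BG$. As $\mathsf BG$ is connected, a section lands in $M_{hG}$ if and only if its value at the base point lies in $M$.

(2) Let $Y_i\to M_i$ be the morphisms, and let $S\to\lim M_i$ be a map with $S$ affine. The base change of $\lim Y_i$ to $S$ is the limit, over $S$, of the affine schemes $S\times_{M_i}Y_i$. This is the spectrum of a colimit of algebras.

(3) Let $Y\to Y'$ be a retract of an open immersion $M\to M'$, with section $\sigma\colon Y'\to M'$. It is a monomorphism, being a retract of one. A point $y$ of $Y'$ lies in $Y$ if and only if $\sigma(y)$ lies in $M$: apply the section for one implication and the retraction for the other. So $Y\simeq Y'\times_{M'}M$.

(4) The objectwise union takes finite disjoint unions to products. A descent datum for it along an affine hypercover $S_\bullet\to S$ lies in $Y_i$ as soon as its component on $S_0$ does. So the objectwise union is already a stack.
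\end{proof}

\subsection{Charts and sectors}
Let $X$ be a derived DM stack. A \emph{chart} of $X$ is an \'etale map $U\to X$ with $U$ affine. We use two standard facts.

\begin{recollection}\label{rec:DM}
\leavevmode
\begin{enumerate}\itemsep=0.1cm
\item Let $T$ be a classical affine scheme, $x\in X(T)$ and $g\in\Aut(x)$. Then the subfunctor $\{g=1\}$ of $T$ is an open subscheme. Indeed, the diagonal of $\trunc X$ is unramified, and an unramified morphism has open diagonal \cite[Tag 02GE]{Stacks}.
\item Fix a chart $U\to X$. For a stack $F$ over $X$, put $\Lift(F)\coloneqq\Map_{/X}(F,U)$. If $T$ is affine, $\Lift(T)$ is the space of sections of the \'etale derived algebraic space $T\times_XU$ over $T$. Since the \'etale site is invariant under truncation \cite[\S2.2.2]{HAG}, this space is a set and $\Lift(T)=\Lift(\trunc T)$. Since algebraic spaces are fpqc sheaves \cite[Tag 0APL]{Stacks}, $\Lift$ satisfies descent along faithfully flat maps of affine schemes.
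\end{enumerate}
\end{recollection}

\begin{lem}\label{lem:tame}
Let $X$ be strongly tame, $T$ a classical affine scheme, $x\in X(T)$ and $g\in\Aut(x)$. Then $g^r=1$ for some $r\in\Nk$.
\end{lem}

\begin{proof}
The open subschemes $\{g^r=1\}$, for $r\in\Nk$, form a directed cover of the quasi-compact scheme $T$.
\end{proof}

\begin{notation}\label{not:Lr}
For $S$ affine, a point of $\LL X(S)$ is a pair $(x,g)$, where $g$ is a loop in the space $X(S)$ based at $x$. Let $\LL_rX\subset\LL X$ be the substack of those pairs for which $g^r=1$ in the groupoid $X(\trunc S)$. It is open by Recollection \ref{rec:DM}(1). We call $\LL_1X$ the \emph{untwisted sector}. By definition, $\LL_rX$ is the preimage of $\LL_1X$ under $[r]^*\colon\LL X\to\LL X$. If $X$ is strongly tame, Lemma \ref{lem:tame} gives
\begin{equation}\label{eq:union}
\LL X=\bigcup_{r\in\Nk}\LL_rX.
\end{equation}
\end{notation}

\section{Affinization and the untwisted sector}\label{sec:aff}

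\subsection{The affinization of the circle}

\begin{recollection}
We use nonconnective derived commutative $k$-algebras, in the sense of \cite[\S4.2]{Raksit}. Their limits are computed on underlying modules, and their pushouts are tensor products. Such an algebra $E$ defines a stack $\Spec^{\mathsf{nc}}E\colon R\mapsto\Map(E,R)$. A stack $F$ has an algebra of functions $\Gamma(F)=\lim_{\Spec R\to F}R$, and maps $F\to\Spec^{\mathsf{nc}}E$ are the same as algebra maps $E\to\Gamma(F)$. The \emph{affinization} \cite{Toen06} of $F$ is the resulting map $F\to\Aff(F)\coloneqq\Spec^{\mathsf{nc}}\Gamma(F)$.
\end{recollection}

From now on $E\coloneqq\Gamma(S^1)=\mathsf C^*(S^1;k)$, so that $\A=\Spec^{\mathsf{nc}}E$. The base point of $S^1$ gives an augmentation $E\to k$, that is, a point $e\colon\Spec k\to\A$. Let $H\coloneqq\Spec k\times_\A\Spec k$ be the loop group of $\A$ at $e$.

\begin{prop}\label{prop:A}
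\leavevmode
\begin{enumerate}\itemsep=0.1cm
\item The map $e$ is affine and faithfully flat. In particular, $H$ is a classical flat affine group scheme over $k$.
\item For $S$ affine, the canonical map $\Gamma(S)\otimes_kE\to\Gamma(S\times\A)$ is an equivalence. Consequently $\aff^*\colon\bfMap(\A,U)\to\LL U$ is an equivalence for $U$ affine.
\item The stack $\A$ is a group and $\aff$ is a homomorphism. For $r\in\Nk$, the $r$-th power maps of $\A$ and of $H$ are equivalences.
\end{enumerate}
\end{prop}

\begin{proof}
View the $E$-algebra $k$ as the cochains on the universal cover of $S^1$. The deck group $\Z$ acts on it, with homotopy fixed points $E$. If $t$ is the generator and $\delta=t-1$, we obtain a fiber sequence of $E$-modules
\begin{equation}\label{eq:fiber}
E\longrightarrow k\xrightarrow{\ \delta\ }k.
\end{equation}
Since $t$ is a map of $k$-algebras, $\delta$ is zero on homotopy groups. Hence the colimit of $k\xrightarrow{\delta}k\xrightarrow{\delta}\cdots$ vanishes.

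(1) The base change of $e$ along a map $\Spec R\to\A$ is $\Spec^{\mathsf{nc}}R'$, where $R'=R\otimes_Ek$. By the above, $R'$ has an $R$-linear endomorphism $\delta$ with fiber $R$ and with vanishing telescope. Thus $R'\simeq\colim_n\fib(\delta^n)$, and there are fiber sequences
\[ \fib(\delta^n)\longrightarrow\fib(\delta^{n+1})\longrightarrow\fib(\delta)\simeq R. \]
By induction they split and $\fib(\delta^n)\simeq R^{\oplus n}$, because the obstruction to splitting lies in $\pi_{-1}(R^{\oplus n})=0$. So $R'$ is a free $R$-module on a countably infinite basis. In particular it is connective and faithfully flat.

(2) For an $E$-module $M$, consider the natural map
\[ \Gamma(S)\otimes_kM\longrightarrow\lim_{\Spec R\to S\times\A}R\otimes_EM. \]
Both sides are exact in $M$. For $M=k$ the map is an equivalence, because the affine schemes $\Spec(R\otimes_Ek)=\Spec R\times_{S\times\A}S$ have colimit $S$. By \eqref{eq:fiber} it is an equivalence for $M=E$, which is the first claim. The composite
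\[ \Gamma(S)\otimes_kE\longrightarrow\Gamma(S\times\A)\xrightarrow{\ \aff^*}\Gamma(S\times S^1) \]
is the K\"unneth equivalence, so its second arrow is an equivalence too. Applying $\Map(\Gamma(U),-)$ to that arrow gives the second claim.

(3) By the K\"unneth formula $\Aff((S^1)^n)\simeq\A^n$. So $\A$ inherits the group structure of $S^1$, and its $r$-th power map $[r]$ is the affinization of the degree $r$ map of $S^1$. The latter acts by $1$ on $H^0(S^1;k)$ and by $r$ on $H^1(S^1;k)$. Hence $[r]$ is an equivalence of $\A$ when $r\in\Nk$. By the Eckmann--Hilton argument, it induces the $r$-th power map on the loop group $H$.
\end{proof}

\subsection{The untwisted sector}
We regard $\bfMap(\A,X)$ and $\LL X$ as stacks over $X$ by evaluation at the base points.

\begin{prop}\label{prop:untwisted}
Let $X$ be a strongly tame derived DM stack.
\begin{enumerate}\itemsep=0.1cm
\item For every chart $U\to X$, the map $\bfMap(\A,U)\to\bfMap(\A,X)\times_XU$ is an equivalence.
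\item The map $\aff^*$ is an equivalence of $\bfMap(\A,X)$ onto $\LL_1X$, and this stack is affine over $X$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $S$ be affine, let $f\colon S\times\A\to X$ be a map, and let $x\in X(S)$ be its restriction along $e$. For each classical affine scheme $T$ over $S$, the map $f$ induces a homomorphism
\[ \rho\colon H(T)=\pi_1(\A(T),e)\longrightarrow\Aut(x_T), \]
natural in $T$. We claim that $\rho$ is trivial. There is a universal pair $(T,h)$ with $h\in H(T)$, given by $T=\trunc S\times H$. Applying Lemma \ref{lem:tame} to it, we find one $r\in\Nk$ such that $\rho(h)^r=1$ for all pairs $(T,h)$. Every element of $H(T)$ is an $r$-th power by Proposition \ref{prop:A}(3), so the claim follows.

(1) The fibers of the two sides over $f\in\bfMap(\A,X)(S)$ are $\Lift(S\times\A)$ and $\Lift(S)$, in the notation of Recollection \ref{rec:DM}(2). The map $S\to S\times\A$ is affine and faithfully flat, and $S\times_{S\times\A}S=S\times H$. Applying descent over each affine scheme mapping to $S\times\A$ and passing to the limit, we get
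\[ \Lift(S\times\A)=\eq\bigl(\Lift(S)\rightrightarrows\Lift(S\times H)\bigr). \]
Now $\Lift(S\times H)=\Lift(\trunc S\times H)$, and the two arrows differ by the action on this set of $\rho(h)$, where $h$ is the universal element. As $\rho(h)=1$, the arrows agree, and $\Lift(S\times\A)=\Lift(S)$.

(2) Over $\trunc S$, the loop $f\circ\aff$ is the image under $\rho$ of the generator of $\pi_1(S^1)$, so it is trivial. Hence $\aff^*$ lands in $\LL_1X$.

Let $U\to X$ be a chart. For a loop $(x,g)\colon S\times S^1\to X$, the space $\Lift(S\times S^1)$ is the set of fixed points of $g$ on $\Lift(S)=\Lift(\trunc S)$. If the loop is untwisted, this is all of $\Lift(S)$. Therefore $\LL U\simeq\LL_1X\times_XU$. Together with (1), this shows that the base change to $U$ of $\aff^*\colon\bfMap(\A,X)\to\LL_1X$ is the map $\bfMap(\A,U)\to\LL U$. That map is an equivalence by Proposition \ref{prop:A}(2), and $\LL U=U\times_{U\times U}U$ is affine. Both assertions follow, since the charts cover $X$.
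\end{proof}

\begin{warning}\label{warn}
The corresponding step of \cite{FPSS} relies on the assertion, in \S3.2 there, that $H$ (denoted $\mathsf{Fix}$) is connected over every field. This is true in characteristic zero, where $H=\mathbb G_a$, but not in characteristic $p$. In that case the Artin--Schreier sequence exhibits $\mathsf{BC}_p$ as the fiber of an endomorphism of $\BGa$. By Proposition \ref{prop:A}(2), $\A$ and $S^1$ have the same space of maps to $\BGa$, hence also to $\mathsf{BC}_p$. So $\varpi_p$ factors through $\A$, and $H$ surjects onto $\mathsf C_p$. The divisibility argument above is not affected.
\end{warning}

\section{Twisted sectors and orbifold inertia}

Throughout this section $X$ is a strongly tame derived DM stack.

\subsection{Cyclic covers of the circle}

\begin{thm}\label{thm:twisted}
For every $r\in\Nk$, the map
\[ \aff_r^*\colon\bfMap(\A,\Ir X)\simeq\bfMap(\A\times\BCr,X)\longrightarrow\LL X \]
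is an equivalence onto the open substack $\LL_rX$.
\end{thm}

\begin{proof}
The map $\aff_r\colon S^1\to\A\times\BCr$ lies over $\BCr$. Pull it back along the universal $\Cr$-torsor $\Spec k\to\BCr$. The source becomes the $r$-fold cover of the circle and the target becomes $\A$, so we obtain a square
\[
\begin{tikzcd}[column sep=huge]
S^1\arrow{r}{{\aff\circ[r]}}\arrow{d}[swap]{{[r]}} & \A\arrow{d}\\
S^1\arrow{r}{\aff_r} & \A\times\BCr.
\end{tikzcd}
\]
By construction the top arrow is $\Cr$-equivariant, and the bottom arrow is its quotient by $\Cr$. Moreover $\aff\circ[r]\simeq[r]\circ\aff$, as $\aff$ is a homomorphism.

Apply $\bfMap(-,X)$, which turns quotients into homotopy fixed points. We get the square \eqref{eq:square}, in which $\aff_r^*=j^{h\Cr}$ for the equivariant map
\[ j=\aff^*\circ[r]^*\colon\bfMap(\A,X)\longrightarrow\LL X, \]
and the vertical arrows are the forgetful maps. Since $[r]$ is an equivalence of $\A$, Proposition \ref{prop:untwisted}(2) shows that $j$ is a monomorphism with image $\LL_1X$. By Lemma \ref{lem:formal}(1), the square \eqref{eq:square} is cartesian. So $\aff_r^*$ is an equivalence onto the preimage of $\LL_1X$ under $[r]^*$, which is $\LL_rX$.
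\end{proof}

\subsection{Algebraicity of the orbifold inertia}

\begin{cor}\label{cor:inertia}
The stack $\Itame X$ is a strongly tame derived DM stack, and the $\Ir X$, for $r\in\Nk$, form a directed open cover of it. If $X$ is locally almost of finite presentation, so is $\Itame X$.
\end{cor}

\begin{proof}
The inclusion of constant maps $X\to\bfMap(\A,X)$ is a section of evaluation at $e$. Evaluation is affine by Proposition \ref{prop:untwisted}(2), so its section is affine too. Apply $\bfMap(\BCr,-)=\lim_{\BCr}(-)$ to both maps and use Theorem \ref{thm:twisted}. We obtain a retraction diagram
\[ \Ir X\longrightarrow\LL_rX\longrightarrow\Ir X, \]
natural in $r$, whose first arrow is affine by Lemma \ref{lem:formal}(2). As $\LL_rX$ is open in the derived DM stack $X\times_{X\times X}X$, it follows that $\Ir X$ is a derived DM stack. It is strongly tame, because the automorphism group of a geometric point $(x,g)$ is the centralizer of $g$ in $\Aut(x)$.

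For $r\mid s$, the transition map $\Ir X\to\Is X$ is a retract of $\LL_rX\subset\LL_sX$, hence an open immersion by Lemma \ref{lem:formal}(3). With Lemma \ref{lem:formal}(4), this gives the first assertion. The second holds because being locally almost of finite presentation is a local property that passes to finite limits and to retracts.
\end{proof}

\section{HKR isomorphisms for derived DM stacks}

\subsection{Arbitrary characteristic}

\begin{thm}\label{thm:all}
Let $X$ be a strongly tame derived DM stack over $k$. Then both maps
\[ \bfMap(\A,\Itame X)\longleftarrow\colim_{r\in\Nk}\bfMap(\A,\Ir X)\xrightarrow{\ (\aff_r^*)\ }\LL X \]
are equivalences. The resulting equivalence $\hataff^*$ of derived DM stacks lies over $X$ and is natural in $X$.
\end{thm}

\begin{proof}
The right map is an equivalence by Theorem \ref{thm:twisted} and \eqref{eq:union}.

The left map is a monomorphism by Corollary \ref{cor:inertia}. To see that it is surjective, let $f\colon S\times\A\to\Itame X$ be a map with $S$ affine. By Lemma \ref{lem:formal}(4), its restriction along $e$ lands in some $\Ir X$. So $S\to S\times\A$ factors through the open substack $f^{-1}(\Ir X)$. Since $S\to S\times\A$ is affine and faithfully flat, this open substack is all of $S\times\A$.

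The maps $\aff_r$ preserve base points and do not depend on $X$, which gives the last assertion.
\end{proof}

\subsection{Characteristic zero}
For the rest of the paper $k$ is a $\Q$-algebra.

\begin{construction}[Formality]
Let $k[\varepsilon]$ be the ring of dual numbers and let $\mathbb D$ be the pushout of stacks $\Spec k\sqcup_{\Spec k[\varepsilon]}\Spec k$, pointed by the first copy of $\Spec k$. For a derived DM stack $Z$, the stack $\bfMap(\Spec k[\varepsilon],Z)$ is the tangent bundle $\mathsf TZ=\Spec_Z\Sym(\mathbb L_Z)$ \cite[Proposition 1.4.1.6]{HAG}. Hence, naturally in $Z$,
\[ \bfMap(\mathbb D,Z)\simeq Z\times_{\mathsf TZ}Z\simeq\Tm Z. \]
The augmented algebras $E$ and $\Gamma(\mathbb D)=k\times_{k[\varepsilon]}k$ both have augmentation ideal $k[-1]$, generated by the orientation class and by $\varepsilon$ respectively. Over $\Q$, the free algebra on $k[-1]$ is $k\oplus k[-1]$, so these generators identify both algebras with it. In particular $\A\simeq\BGa$. The resulting equivalence $E\simeq\Gamma(\mathbb D)$ is the formality of the circle, and it corresponds to a pointed map $u\colon\mathbb D\to\A$.
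\end{construction}

\begin{thm}\label{thm:zero}
Let $X$ be a strongly tame derived DM stack over a $\Q$-algebra $k$. Then
\[ \Tm\IDM X\xleftarrow{\ u^*\ }\bfMap(\A,\IDM X)\xrightarrow{\ \hataff^*}\LL X \]
are equivalences of derived DM stacks over $X$, natural in $X$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:all}, only $u^*$ remains to be treated. It is a map over $Z\coloneqq\IDM X$, which is a strongly tame derived DM stack by Corollary \ref{cor:inertia}. Let $U\to Z$ be a chart. By Proposition \ref{prop:untwisted}(1) and the equivalence $\mathbb L_Z|_U\simeq\mathbb L_U$, the base change of $u^*$ to $U$ is $\bfMap(\A,U)\to\bfMap(\mathbb D,U)$. On points with values in an affine $S$, this is obtained by applying $\Map(\Gamma(U),-)$ to
\[ \Gamma(S\times\A)\longrightarrow\Gamma(S\times\mathbb D)\simeq\Gamma(S)\otimes_k\Gamma(\mathbb D), \]
which is an equivalence by Proposition \ref{prop:A}(2) and the definition of $u$.
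\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\subsection{Circle action and de Rham differential}
We finish by passing to functions, which recovers \cite[Theorem 1.6]{FPSS}. The Hochschild homology of $X$ is $\mathsf{HH}_*(X)=\Gamma(\LL X)$, with $S^1$ acting by loop rotation.

\begin{recollection}\label{rec:dR}
Let $Z$ be a strongly tame derived DM stack. The circle acts on $\A$ by translation through $\aff$, and hence on $\bfMap(\A,Z)$. For $Z$ affine, the induced action on the algebra of functions $\Sym(\mathbb L_Z[1])$ is, naturally in $Z$, the mixed structure given by the de Rham differential \cite[Propositions 4.4 and 4.7]{BZN}, \cite{TV}. By Proposition \ref{prop:untwisted}(1), the same description holds chart by chart for general $Z$.
\end{recollection}

\begin{cor}\label{cor:HH}
For $X$ as in Theorem \ref{thm:zero}, there is an equivalence of commutative algebras
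\[ \mathsf{HH}_*(X)\simeq\Gamma\bigl(\IDM X,\Sym(\mathbb L_{\IDM X}[1])\bigr) \]
under which loop rotation corresponds to the de Rham mixed structure.
\end{cor}

\begin{proof}
The equivalence is obtained by applying $\Gamma$ to Theorem \ref{thm:zero}. The group $S^1\times\BCr$ acts by translation on $\A\times\BCr$, and hence on $M_r\coloneqq\bfMap(\A\times\BCr,X)$. Since $\aff_r$ is a homomorphism, loop rotation corresponds to the restriction of this action along $(\id,\varpi_r)\colon S^1\to S^1\times\BCr$. The action of Recollection \ref{rec:dR} is its restriction along $(\id,1)$.

Both homomorphisms are sections of the projection $p\colon S^1\times\BCr\to S^1$. A $k$-module with an action of the group $\BCr$ is a module over $\mathsf C_*(\BCr;k)\simeq k$. So inflation along $p$ is an equivalence from commutative $k$-algebras with $S^1$-action to those with $(S^1\times\BCr)$-action. The two restriction functors are inverses of this equivalence, and are therefore canonically identified, compatibly in $r$. Thus the two circle actions agree on each $\Gamma(M_r)$, and on $\lim_r\Gamma(M_r)\simeq\Gamma(\LL X)$.
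\end{proof}

\begin{thebibliography}{99}

\bibitem{AGV} D.~Abramovich, T.~Graber and A.~Vistoli, \emph{Gromov--Witten theory of Deligne--Mumford stacks}, Amer. J. Math. \textbf{130} (2008), 1337--1398.

\bibitem{ACH} D.~Arinkin, A.~C\u{a}ld\u{a}raru and M.~Hablicsek, \emph{Formality of derived intersections and the orbifold HKR isomorphism}, J. Algebra \textbf{540} (2019), 100--120.

\bibitem{BZCHN} D.~Ben-Zvi, H.~Chen, D.~Helm and D.~Nadler, \emph{Between coherent and constructible local Langlands correspondences}, arXiv:2302.00039.

\bibitem{BZN} D.~Ben-Zvi and D.~Nadler, \emph{Loop spaces and connections}, J. Topol. \textbf{5} (2012), 377--430.

\bibitem{BHM} M.~B\"okstedt, W.~C.~Hsiang and I.~Madsen, \emph{The cyclotomic trace and algebraic K-theory of spaces}, Invent. Math. \textbf{111} (1993), 465--539.

\bibitem{BK} E.~Bouaziz and A.~A.~Khan, \emph{Equivariant elliptic cohomology via loop spaces}, arXiv:2611.05707.

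\bibitem{Chen} H.~Chen, \emph{Equivariant localization and completion in cyclic homology and derived loop spaces}, Adv. Math. \textbf{364} (2020), 107005.

\bibitem{FPSS} L.~Fu, M.~Porta, S.~Scherotzke and N.~Sibilla, \emph{Hochschild--Kostant--Rosenberg isomorphism for derived Deligne--Mumford stacks}, arXiv:2509.00501. Numbering refers to the revised version, which treats arbitrary characteristic.

\bibitem{HKR} G.~Hochschild, B.~Kostant and A.~Rosenberg, \emph{Differential forms on regular affine algebras}, Trans. Amer. Math. Soc. \textbf{102} (1962), 383--408.

\bibitem{Kinjo} T.~Kinjo, \emph{Multiplicative dimensional reduction}, arXiv:2511.16342.

\bibitem{KS} A.~Kundu and B.~Sreedhar, \emph{A Hochschild--Kostant--Rosenberg type theorem for coherent matrix factorizations}, arXiv:2609.30018.

\bibitem{MRT} T.~Moulinos, M.~Robalo and B.~To\"en, \emph{A universal Hochschild--Kostant--Rosenberg theorem}, Geom. Topol. \textbf{26} (2022), 777--874.

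\bibitem{Raksit} A.~Raksit, \emph{Hochschild homology and the derived de Rham complex revisited}, arXiv:2007.02576.

\bibitem{Stacks} The Stacks project authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem{Toen06} B.~To\"en, \emph{Champs affines}, Selecta Math. (N.S.) \textbf{12} (2006), 39--135.

\bibitem{Toen20} B.~To\"en, \emph{Le probl\`eme de la sch\'ematisation de Grothendieck revisit\'e}, \'Epijournal G\'eom. Alg\'ebrique \textbf{4} (2020), Art.~14.

\bibitem{HAG} B.~To\"en and G.~Vezzosi, \emph{Homotopical algebraic geometry II: geometric stacks and applications}, Mem. Amer. Math. Soc. \textbf{193} (2008), no.~902.

\bibitem{TV} B.~To\"en and G.~Vezzosi, \emph{Alg\`ebres simpliciales $S^1$-\'equivariantes, th\'eorie de de Rham et th\'eor\`emes HKR multiplicatifs}, Compos. Math. \textbf{147} (2011), 1979--2000.

\end{thebibliography}

\end{document}
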